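\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{Non Asymptotic Lower Bounds for Turbulent Relative Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much relative dispersion is forced on a stationary Navier--Stokes flow by its equal-time Eulerian statistics. We prove that Kolmogorov scaling of the first two structure functions makes the mean square separation of pairs released at distance $\delta$ exceed $c\,\delta^2\ln(t/t_\delta)$ by time $t$. Here $t_\delta$ is the turnover time at scale $\delta$, and $c$ does not depend on the Reynolds number. An exact forced solution shows that the logarithm is optimal. As a consequence we obtain the law $\lambda(\delta)\sim\delta^{-2/3}$ for the Finite Size Lyapunov Exponent of chance pairs, as a two-sided bound valid for every threshold ratio. The logarithmic bound is then extended to intermittent flows, under hypotheses that involve only ratios of velocity differences. All the results rest on one inequality, which holds in any stationary incompressible flow.
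\end{abstract}

\maketitle

{\bf
Dimensional arguments for turbulent dispersion divide a distance by a velocity difference and call the result a separation time. They take for granted that the two particles keep moving apart, although a velocity difference can just as well produce an oscillation. Proofs of separation have therefore relied on model flows which are random in time, or specially designed. Here we show that the deformations produced at different scales of an incompressible flow cannot all cancel: their squares add up to a lower bound on dispersion. Each scale needs to be followed for only a fraction of its turnover time, and this much can be done with the Navier--Stokes equations. One obtains a proof of the fixed scale dispersion law from Kolmogorov scaling, together with the slowest dispersion compatible with it.
}

\section{Introduction}
\label{sec:1}

The growth of a cloud of tracers is governed by the separation $R(t)$ of two particles, each of which obeys
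\begin{equation}
\frac{dX}{dt}=u(X,t).
\label{eq:adv}
\end{equation}
In the inertial range $l_u\le\delta\le L_0$ of a turbulent flow, Kolmogorov scaling assigns to the distance $\delta$ the velocity difference $(\epsilon\delta)^{1/3}$ and the turnover time
\begin{equation}
t_\delta=\epsilon^{-1/3}\delta^{2/3}.
\end{equation}
At fixed time this suggests the Richardson law $\langle|R|^2\rangle\sim\epsilon t^3$ \cite{Richardson}. At fixed scale one considers the mean time $\tau(\delta)$ needed to go from $\delta$ to $r\delta$, and expects for the Finite Size Lyapunov Exponent (FSLE) \cite{FSLE}
\begin{equation}
\lambda(\delta)=\frac{\ln r}{\tau(\delta)}\sim\epsilon^{1/3}\delta^{-2/3}.
\label{eq:fsle}
\end{equation}
Boffetta, Celani, Cencini, Lacorata and Vulpiani \cite{BCCLV} showed that the fixed scale description is the more reliable one when the range of scales is limited. They obtained (\ref{eq:fsle}) from a dimensional estimate and tested it on a synthetic field. It has since become a standard diagnostic in simulations \cite{exit,Jimenez} and in the analysis of drifter data \cite{LaCasce}.

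The missing step in the dimensional estimate concerns correlations in time. Eulerian statistics determine the motion of a pair in the ballistic regime $t\ll t_\delta$ \cite{Batchelor}, during which the separation changes by a small fraction. They do not obviously prevent the relative velocity from reversing afterwards. For later times, the classical general results of Cocke and Orszag \cite{CO} say that separations do not decrease on average, and give no amount of growth.

Much more is known for special fields. Power law dispersion is established for the white-in-time Kraichnan ensemble \cite{FGV}. The Richardson law has been proved for a deterministic construction by Hess-Childs and Rowan \cite{HCR}, and by Fefferman and Mayboroda \cite{FM} for randomly renewed eddies with sweeping, at small Kubo number. For randomly forced fluids, positivity of the Lagrangian Lyapunov exponent is known at fixed viscosity \cite{BBPS}. For H\"older solutions of the Euler equations, uniform estimates along trajectories are available \cite{Isett}, but they are upper bounds. We know of no lower bound on Navier--Stokes dispersion which is uniform in the Reynolds number and grows without limit with $t/t_\delta$.

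The purpose of this paper is to derive such a bound, and with it the law (\ref{eq:fsle}) for arbitrary $r$. The Eulerian scaling is assumed, as it is in Ref.~\cite{BCCLV}. Nothing is assumed about decorrelation in time, ergodicity or isotropy.

Section \ref{sec:2} states the results and the inequality behind them. Section \ref{sec:3} discusses a solvable flow for which the dispersion bound is attained. In section \ref{sec:4} the inequality is applied to turbulence, without and with intermittency. Section \ref{sec:5} contains the conclusions, and the longer derivations are given in the appendices.

\section{Finite size statistics of particle pairs}
\label{sec:2}

We consider a smooth, incompressible, statistically stationary random field $u(x,t)$ in $d\ge2$ dimensions, periodic in a box of arbitrary size. We require $\langle\max_x|u|^2\rangle<\infty$, but the value of this quantity never enters. Let $X_t(a)\in\mathbb R^d$ be the solution of (\ref{eq:adv}) with $X_0(a)=a$, and put
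\begin{equation}
R_\ell(t)=X_t(x+\ell e)-X_t(x),\qquad \Delta_\ell u=u(x+\ell e,0)-u(x,0).
\end{equation}
Averages and probabilities refer to the realization, to a point $x$ uniform in the box and to a uniform unit vector $e$.

Two elementary facts will be used repeatedly. First, since $X_t$ preserves volume, the field seen from a particle, $u(X_t(x)+\cdot\,,t+\cdot)$, has a law independent of $t$. Second, the average over $x$ of the vector $R_\delta(t)$ is $\delta e$, so that
\begin{equation}
\langle|R_\delta(t)|^2\rangle\ge\delta^2 .
\label{eq:base}
\end{equation}

\subsection{Dispersion and doubling times under Kolmogorov scaling}
\label{sec:2.1}

To define the FSLE we fix thresholds $\delta_{min}\le\delta<r\delta$ and use chance pairs, as is done with drifters \cite{LaCasce}. All pairs of fluid particles are monitored. An experiment starts when a pair coming from distance $r\delta$ first approaches within $\delta_{min}$, and it ends when the distance is again $r\delta$. Its doubling time runs from the first passage at $\delta$ during the experiment to the end. The mean over completed experiments is $\tau(\delta)$; see Appendix \ref{app:3}.

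Let $u$ solve the Navier--Stokes equations
\begin{equation}
\partial_tu+u\cdot\nabla u=-\nabla p+\nu\nabla^2u+f,
\label{eq:ns}
\end{equation}
with $\nu\ge0$, periodic pressure and a smooth divergence-free force. A subscript $\sigma$ on $u$ or $f$ denotes convolution with $\sigma^{-d}\chi(\cdot/\sigma)$, where $\chi$ is a fixed smooth probability density supported in the unit ball. By {\it Kolmogorov scaling} we mean that, for some $\epsilon>0$, $M\ge1$ and $l_u\ge(\nu^3/\epsilon)^{1/4}$,
\begin{align}
\langle|\Delta_\ell u|^2\rangle&\le M^2(\epsilon\ell)^{2/3}&&\text{for all }\ell>0,
\label{eq:k1}\\
\langle|\Delta_\ell u|\rangle&\ge M^{-1}(\epsilon\ell)^{1/3}&&\text{for }l_u\le\ell\le L_0,
\label{eq:k2}\\
\langle|f_\ell|\rangle&\le M\epsilon^{2/3}\ell^{-1/3}&&\text{for }l_u\le\ell\le L_0 .
\label{eq:k3}
\end{align}
The last condition says that the force does not dominate the inertial acceleration. It holds for the usual large scale stirring, with $\langle|f|\rangle\le M\epsilon^{2/3}L_0^{-1/3}$.

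Below, $c$ and $C$ are positive constants which may change from line to line. They depend only on $d$ and $M$, and in particular not on $\nu$, on $L_0/l_u$ or on the box. We shall prove that every flow with Kolmogorov scaling has the following properties.
\begin{enumerate}
\item For $\delta\ge l_u$ and $t_\delta\le t\le t_{L_0}$,
\begin{equation}
\max_{0\le s\le t}\langle|R_\delta(s)|^2\rangle\ \ge\ c\,\delta^2\ln(t/t_\delta).
\label{eq:main1}
\end{equation}
\item For every $r>1$ and $l_u\le\delta\le e^{-Cr^2}L_0$,
\begin{equation}
\Prob\big\{|R_\delta|\text{ reaches }r\delta\text{ by the time }e^{Cr^2}t_\delta\big\}\ \ge\ e^{-Cr^2}.
\label{eq:main2}
\end{equation}
\item For every $r>1$, with $Q=r\delta/\delta_{min}$ and $2l_u\le\delta_{min}\le\delta\le e^{-CQ^2}L_0$,
\begin{equation}
(r-1)^2e^{-CQ^2}\ \le\ \frac{\tau(\delta)}{t_\delta}\ \le\ e^{CQ^2}.
\label{eq:main3}
\end{equation}
\end{enumerate}
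Thus, at fixed $r$ and $\delta/\delta_{min}$, the FSLE lies between two constant multiples of $\epsilon^{1/3}\delta^{-2/3}$.

\subsection{Adding up the deformations of different scales}
\label{sec:2.2}

The tool which takes us beyond the ballistic regime is kinematic: it uses neither (\ref{eq:ns}) nor any scaling. Fix a time $T$, a distance $\delta$ and an integer $n\ge1$, and set
\[
\theta_k=2^{-k}T\quad(k\ge0),\qquad \ell_j=2^j\delta .
\]
The displacement of a path $F$ on the time scale $\theta_k$ is measured by
\begin{equation}
P_kF(t)=\frac1{\theta_k}\int_0^{\theta_k}\big[F(t+\theta_k+s)-F(t+s)\big]\,ds .
\label{eq:filter}
\end{equation}
Note that $P_kF(0)/\theta_k$ is an average of the velocity $\dot F$ over $[0,2\theta_k]$, with a triangular density bounded by $1/\theta_k$. We collect the relative deformations of pairs much wider than $\delta$ in the random variable $S\ge0$ given by
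\begin{equation}
S^2=\sum_{k\ge0}\ \max_{5n<j\le6n}\frac{|P_kR_{\ell_j}(0)|^2}{\ell_j^2}.
\end{equation}
The dispersion of pairs released at distance $\delta$ is measured by
\begin{equation}
W=\left\langle\min\left\{256^n,\ \int_0^\infty\frac{|R_\delta(t)|^2}{\delta^2}\,e^{-t/T}\frac{dt}T\right\}\right\rangle .
\label{eq:W}
\end{equation}
In Appendix \ref{app:1} we prove that, for every $s>0$,
\begin{equation}
\Prob\{S\ge s\}\ \le\ \frac{C\sqrt{1+W}}{s}+C\,4^{-n}(1+W),
\label{eq:key}
\end{equation}
with $C$ depending only on $d$.

We shall use (\ref{eq:key}) in the following form. Suppose that for each even $j$ in $(5n,6n]$ there is an event, of probability at least $\beta>0$, on which
\begin{equation}
|P_{k(j)}R_{\ell_j}(0)|\ge\beta\,\ell_j .
\label{eq:event}
\end{equation}
The indices $k(j)$ may be random, but those of events that occur together must be distinct. For $n\ge2$ there are $N\ge n/3$ events. The number that occur has mean at least $\beta N$ and never exceeds $N$, so it is at least $\beta N/2$ with probability at least $\beta/2$. In that case $S^2\ge\beta^3n/6$. With $s^2=\beta^3n/6$, one of the two terms on the right of (\ref{eq:key}) must be at least $\beta/4$. Either alternative gives
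\begin{equation}
W\ge c\,n\qquad\text{for }n\ge n_0,
\label{eq:crit}
\end{equation}
where $c$ and $n_0$ depend only on $d$ and $\beta$.

The idea that a map of bounded stretching can be far from affine at only a limited number of scales comes from the square function estimates of Dorronsoro and Jones \cite{DJ}. The difficulty here is that the deformations take place at different times, in a fluid which has already been distorted by an unknown amount. We deal with it by using orthogonality in time, and by measuring distances between whole trajectories.

\section{Results on a simple flow}
\label{sec:3}

Before deriving (\ref{eq:main1}) let us show that it cannot be improved. Take the shear waves
\begin{equation}
u_1=\sum_{i=0}^{I}\Big(\frac{\epsilon}{\alpha_i}\Big)^{1/3}\cos(\alpha_ix_2-\omega_it+\varphi_i),\qquad
\alpha_i=\frac{8^i}{L_0},\quad\omega_i=\epsilon^{1/3}\alpha_i^{2/3},
\label{eq:wave}
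\end{equation}
with all other components zero. The phases are independent and uniform, and $I$ is the first index with $\alpha_Il_u\ge1$.

This flow has Kolmogorov scaling, with $M$ independent of $L_0/l_u$. Indeed
\[
|\Delta_\ell u|\le\sum_i(\epsilon/\alpha_i)^{1/3}\min(2,\alpha_i\ell)\le C(\epsilon\ell)^{1/3},
\]
which is (\ref{eq:k1}). For $\ell$ in the inertial range there is a mode with $1/8<\alpha_i\ell\le1$. By Jensen's inequality in the other phases, $\langle|\Delta_\ell u|\rangle$ is at least the contribution of that mode alone, and this gives (\ref{eq:k2}). Since $u\cdot\nabla u=0$, equation (\ref{eq:ns}) holds with $p=0$ and $f=\partial_tu-\nu\nabla^2u$. We have $\nu\alpha_i^2\le16\,\omega_i$, so the $i$-th mode of $f$ has amplitude at most $17\epsilon^{2/3}\alpha_i^{1/3}$. Smoothing at scale $\ell$ multiplies it by at most $C/(1+\alpha_i\ell)$, and summation gives (\ref{eq:k3}).

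The coordinate $x_2$ of each particle is conserved, so (\ref{eq:adv}) can be integrated. The change of $R_\delta$ is a sum of sinusoids with independent uniform phases and amplitudes
\begin{equation}
b_i=\frac4{\alpha_i}\left|\sin\frac{\alpha_i\delta e_2}2\,\sin\frac{\omega_it}2\right|
\le\delta\,\min\Big(1,\frac2{\alpha_i\delta}\Big)\min(2,\omega_it).
\end{equation}
The terms with $\alpha_i\delta>1$ and those with $\omega_it<1$ are bounded by geometric series. The remaining ones are at most $2\delta$ each, and their number is at most $C\ln(2+t/t_\delta)$. Summing $b_i^2$ and $b_i$ respectively, we find
\begin{equation}
\langle|R_\delta(t)|^2\rangle\le C\delta^2\ln(2+t/t_\delta),\qquad
|R_\delta(t)|\le C\delta\ln(2+t/t_\delta).
\label{eq:wavebound}
\end{equation}

The first bound matches (\ref{eq:main1}). The maximum over time in (\ref{eq:main1}) is also necessary: at $t=2\pi/\omega_j$ all the $b_i$ with $i\ge j$ vanish, and $|R_\delta|\le C\delta$. The second bound shows that for $\delta_{min}=\delta$ one has $\tau(\delta)\ge(e^{cr}-2)t_\delta$. Hence the upper constant in (\ref{eq:main3}) must grow at least exponentially, whereas Richardson dispersion would give $r^{2/3}$ for large $r$.

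On the other hand (\ref{eq:main3}) applies to this flow. Its FSLE therefore scales as $\delta^{-2/3}$ for every fixed $r$ and $\delta/\delta_{min}$, while its dispersion is logarithmic. That oscillatory motions can affect scale-based indicators more than dispersion is known from drifter studies \cite{waves}. The example shows how large the discrepancy can be.

\section{Application to fully developed turbulence}
\label{sec:4}

The dynamics enters through a few pointwise estimates. Define the equal-time quantities
\begin{equation}
E_\sigma(x)=\int_{\mathbb R^d}\frac{|u(x+z)-u(x)|^2}{(\sigma+|z|)^{d+1}}\,dz,\qquad
G_\sigma(x)=\sigma\max_{|y|\le\sigma}|\nabla u_\sigma(x+y)| .
\end{equation}
The first is a local acceleration at scale $\sigma$, and the second is a resolved velocity difference. In Appendix \ref{app:2} we show that, for $\ell\ge\sigma$,
\begin{equation}
|u-u_\sigma|+G_\sigma\le C\sqrt{\sigma E_\sigma},\qquad
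G_\sigma(x+\ell e)\le C(\ell/\sigma)^{(d+1)/2}\sqrt{\sigma E_\sigma(x)},
\label{eq:static}
\end{equation}
and that along each particle trajectory
\begin{equation}
\Big|\frac{du_\sigma}{dt}\Big|\le C\Big(E_\sigma+\frac{\nu^2}{\sigma^3}\Big)+|f_\sigma|,\qquad
\Big|\frac{dG_\sigma}{dt}\Big|\le C\Big(E_\sigma+\frac{\nu^2}{\sigma^3}+\max_x|f|\Big).
\label{eq:dynamic}
\end{equation}

\subsection{Relative dispersion}
\label{sec:4.1}

Assume Kolmogorov scaling and let $l_u\le\sigma\le L_0$. Then $\langle E_\sigma\rangle$, $\nu^2/\sigma^3$ and $\langle|f_\sigma|\rangle$ are all at most $C\epsilon^{2/3}\sigma^{-1/3}$. We split the particle velocity $v(t)$ into $u_\sigma$ and $u-u_\sigma$ and recall that particles remain uniformly distributed. Equations (\ref{eq:static}) and (\ref{eq:dynamic}) give
\begin{equation}
\langle|v(s)-v(0)|\rangle\le C(\epsilon\sigma)^{1/3}\qquad\text{for }0\le s\le2t_\sigma .
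\label{eq:lagr}
\end{equation}

Let $\delta\ge l_u$ and $64^n\delta\le L_0$, and take $T=t_{64^n\delta}=16^nt_\delta$. For $\ell=\ell_j$, with $j$ even in $(5n,6n]$, put $\sigma=\gamma\ell$. The small constant $\gamma$ is chosen below, and $\sigma\ge l_u$ once $n$ is large. Let $k=k(j)$ be the index with $t_\sigma/2<\theta_k\le t_\sigma$. These indices are distinct because $4^{2/3}>2$. Applying (\ref{eq:lagr}) to both particles,
\begin{equation}
\big\langle|P_kR_\ell(0)/\theta_k-\Delta_\ell u|\big\rangle\le C\gamma^{1/3}(\epsilon\ell)^{1/3}.
\label{eq:err}
\end{equation}

The Paley--Zygmund inequality, $\Prob\{\xi\ge\langle\xi\rangle/2\}\ge\langle\xi\rangle^2/(4\langle\xi^2\rangle)$, shows that $|\Delta_\ell u|\ge(\epsilon\ell)^{1/3}/(2M)$ with probability at least $1/(4M^4)$. By Markov's inequality we can fix $\gamma$, depending only on $d$ and $M$, so that the error in (\ref{eq:err}) exceeds $(\epsilon\ell)^{1/3}/(4M)$ with probability at most $1/(8M^4)$. With probability at least $1/(8M^4)$ we then have $|P_kR_\ell(0)|\ge\gamma^{2/3}\ell/(8M)$. This is (\ref{eq:event}), and therefore $W\ge cn$ for $n\ge n_0$.

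It remains to remove the late times from (\ref{eq:W}). In Appendix \ref{app:2} we derive from (\ref{eq:k1}) that, for $L\ge2\delta$,
\begin{equation}
\Prob\Big\{\max_{0\le s\le t}|R_\delta(s)|\ge L\Big\}\le C\,(t/t_L)^2 .
\label{eq:tail}
\end{equation}
Take $t=(i+1)T$ and $L=\delta e^{i/4}$, and sum over integers $i\ge C_1n$. The probability that $|R_\delta(t)|>\delta e^{t/(4T)}$ at some time $t\ge C_1nT$ is at most
\[
C\,256^n\sum_{i\ge C_1n}(i+1)^2e^{-i/3}\le256^{-n},
\]
provided the integer $C_1$ is large enough. This event contributes at most $1$ to $W$. Outside it, the times $t\ge C_1nT$ contribute at most $2$. After adjusting $c$ and $n_0$ we have, for $n\ge n_0$,
\begin{equation}
\left\langle\min\left\{256^n,\ \int_0^{C_1nT}\frac{|R_\delta(t)|^2}{\delta^2}\,e^{-t/T}\frac{dt}T\right\}\right\rangle\ge cn .
\label{eq:finite}
\end{equation}

To obtain (\ref{eq:main1}), choose the largest $n$ with $C_1n16^n\le t/t_\delta$. The condition $64^n\delta\le L_0$ follows from $t\le t_{L_0}$. If $n\ge n_0$, then $n\ge c\ln(t/t_\delta)$, and (\ref{eq:finite}) gives the result on dropping the truncation. Otherwise $t/t_\delta$ is bounded by a constant and (\ref{eq:base}) suffices.

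To obtain (\ref{eq:main2}), let $P$ be the probability of reaching $r\delta$ by the time $C_1nT$. The left side of (\ref{eq:finite}) is at most $r^2+256^nP$. The smallest $n\ge n_0$ with $cn\ge2r^2$ satisfies $n\le Cr^2$ and gives $P\ge256^{-n}$, as required.

\subsection{Finite Size Lyapunov Exponent}
\label{sec:4.2}

Let $\mu$ be the measure on pairs obtained by averaging over the realization and the first particle, and integrating over the separation vector. Let $\Gamma$ be the number of experiments completed per unit time, counted with $\mu$. Let $\mathcal D$ be the set of pairs whose doubling time is running at $t=0$. In Appendix \ref{app:3} we show that
\begin{equation}
\Gamma\,\tau(\delta)=\mu(\mathcal D),\qquad
\Gamma\,(r-1)\delta\le\int_{\mathcal D}|\dot R|\,d\mu ,
\label{eq:kac}
\end{equation}
and that for every $t>0$
\begin{equation}
\Gamma\,t\ge\mu\big\{|R(0)|\le\delta_{min},\ |R|\text{ reaches }r\delta\text{ by the time }t\big\}.
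\label{eq:rate}
\end{equation}

A pair with initial distance between $\delta_{min}/2$ and $\delta_{min}$ has reached $r\delta$ once it has grown by the factor $2Q$. Using (\ref{eq:main2}) with this factor in (\ref{eq:rate}), we get
\begin{equation}
\Gamma\ge e^{-CQ^2}\delta_{min}^d/t_\delta .
\label{eq:gamma}
\end{equation}
All the pairs in $\mathcal D$ are closer than $r\delta$, so $\mu(\mathcal D)\le C(Q\delta_{min})^d$. The first relation in (\ref{eq:kac}) now gives the upper bound in (\ref{eq:main3}).

The second relation, with the Cauchy--Schwarz inequality and (\ref{eq:k1}), shows that $\Gamma$ is finite and that
\[
\Gamma^2(r-1)^2\delta^2\le\Gamma\,\tau(\delta)\cdot C(r\delta)^d(\epsilon r\delta)^{2/3}.
\]
Inserting (\ref{eq:gamma}) and $(\epsilon\delta)^{2/3}=\delta^2/t_\delta^2$ gives the lower bound.

The FSLE law for pairs released at distance $\delta$ is written in Ref.~\cite{BCCLV} for the inverse of the time $T_2$ needed to reach $2\delta$. This form follows as well: (\ref{eq:main2}) with $r=2$ and (\ref{eq:tail}) with $L=2\delta$ give $c/t_\delta\le\langle1/T_2\rangle\le C/t_\delta$.

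\subsection{Intermittent flows}
\label{sec:4.3}

Kolmogorov scaling is well supported in the two-dimensional inverse cascade \cite{BCV}. In three dimensions intermittency is expected to make $M$ grow slowly with the Reynolds number. Since the indices in (\ref{eq:event}) may be random, we can replace $t_\sigma$ by a fluctuating turnover time. Put
\begin{equation}
A_\sigma=E_\sigma+\frac{\nu^2}{\sigma^3}+\max_x|f|,\qquad
U_\sigma=\sqrt{\sigma A_\sigma},\qquad
\Theta_\sigma=\frac{\sigma}{U_\sigma}.
\end{equation}
Since $A_\sigma$ does not increase with $\sigma$, the local time $\Theta_\sigma$ increases, and $\Theta_{4\sigma}\ge2\Theta_\sigma$.

Following Kolmogorov's idea that ratios of velocity differences have universal statistics \cite{K62}, we drop (\ref{eq:k1})--(\ref{eq:k3}) and assume instead that, for $l_u\le\sigma\le\ell\le L_0$,
\begin{equation}
\left\langle\frac{U_\sigma^2}{G_\sigma^2}\right\rangle\le M,\qquad
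\Prob\Big\{U_\sigma(x)>M(\sigma/\ell)^{1/M}|\Delta_\ell u|\Big\}\le\frac1{10},
\label{eq:k62}
\end{equation}
with $G_\sigma>0$ almost surely. The first condition says that the local amplitude is comparable with its resolved part. The second says that velocity differences typically decrease with the scale. Both concern a single time, and neither fixes the exponents of the structure functions.

Let $l_u\le\delta\le L\le L_0$, and let $T$ be any time with $\Prob\{\Theta_L>T\}\le1/10$. We claim that
\begin{equation}
\int_0^\infty\langle|R_\delta(t)|^2\rangle\,e^{-t/T}\frac{dt}T\ \ge\ c\,\delta^2\ln(L/\delta).
\label{eq:main4}
\end{equation}

Fix $\sigma$ and write $U(s)$, $G(s)$ for the values along a trajectory. Call the particle {\it coherent} if $\int_0^sU^2/G^2\,ds'\le10Ms$ for all $s>0$. The maximal ergodic theorem states that a stationary process $\xi\ge0$ has $\Prob\{\sup_ss^{-1}\int_0^s\xi>h\}\le\langle\xi\rangle/h$. A particle is therefore coherent with probability at least $9/10$.

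By (\ref{eq:dynamic}), $|d(\sigma/G)/ds|\le CU^2/G^2$ wherever $G>0$. For a coherent particle, the passage of $G$ from $G(0)$ to $2G(0)$ thus takes a time at least $s_0=c\sigma/G(0)$. If $2\theta_k\le s_0$, it follows that $\int_0^{2\theta_k}U^2ds\le80M\theta_kG(0)^2$. From (\ref{eq:static}) and (\ref{eq:dynamic}) we also have
\[
|v(s)-v(0)|\le CU(0)+CU(s)+\frac C\sigma\int_0^sU^2ds' .
\]
Averaging over $s$ with the triangular density, and using $G(0)\le CU(0)$, we find
\begin{equation}
|P_kX(0)/\theta_k-v(0)|\le C_2\,U(0)\qquad\text{if }2\theta_k\le s_0,
\label{eq:coh}
\end{equation}
where $C_2\ge1$ depends only on $d$ and $M$.

Now let $n$ be the largest integer with $64^n\delta\le L$. By (\ref{eq:base}) we may suppose that it is large. Fix $\gamma$ with $C_2M\gamma^{1/M}\le1/4$, and for even $j$ in $(5n,6n]$ put $\ell=\ell_j$ and $\sigma=\gamma\ell$. Consider the event that both particles $x$ and $x+\ell e$ are coherent, that $U_\sigma\le M\gamma^{1/M}|\Delta_\ell u|$ at both points, and that $\Theta_L(x)\le T$. Exchanging the two particles preserves the probability, so each of these five conditions fails with probability at most $1/10$. The event has probability at least $1/2$.

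On this event, (\ref{eq:static}) shows that $s_0\ge2\kappa\Theta_\sigma(x)$ for both particles, with a constant $\kappa\le1$ depending on $d$, $M$ and $\gamma$. Since $\kappa\Theta_\sigma(x)\le T$, there is an index $k=k(j)$ with $\kappa\Theta_\sigma(x)/2<\theta_k\le\kappa\Theta_\sigma(x)$. The two errors (\ref{eq:coh}) add up to at most $|\Delta_\ell u|/2$, and $|\Delta_\ell u|\ge U_\sigma(x)$. Hence
\[
|P_kR_\ell(0)|\ge\tfrac12\theta_k|\Delta_\ell u|\ge\tfrac14\kappa\,\Theta_\sigma U_\sigma=\tfrac14\kappa\gamma\,\ell .
\]
The indices $k(j)$ are distinct because $\Theta_{4\sigma}\ge2\Theta_\sigma$. So (\ref{eq:crit}) applies, and it gives (\ref{eq:main4}).

\section{Conclusions}
\label{sec:5}

In a stationary incompressible flow, each octave of time scales that deforms the fluid by a finite amount adds a finite amount to the lower bound on $\langle|R|^2\rangle/\delta^2$. For Navier--Stokes flows with Kolmogorov scaling this forces pairs to separate by any prescribed factor, with a probability and in a number of turnover times that do not depend on the Reynolds number. The law $\lambda(\delta)\sim\delta^{-2/3}$ follows. The dispersion bound survives intermittency under the ratio conditions (\ref{eq:k62}).

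The results bear on the analysis of data. At fixed $r$ and $\delta/\delta_{min}$, the slope $-2/3$ of the FSLE is already implied by the Eulerian scaling, and it is compatible with logarithmic dispersion. Evidence for a Richardson regime has to come from the dependence on $r$, or from independence of $\delta_{min}$.

Several questions remain open. The Eulerian hypotheses are not derived from the equations. The flow (\ref{eq:wave}) is forced at all scales, so a stronger bound than (\ref{eq:main1}) may hold when the force is confined to large scales; in particular we have not proved the $t^3$ law. Finally, the worst possible growth of $\tau(\delta)/t_\delta$ with $r$ is located only between $e^{cr}$ and $e^{Cr^2}$.

\appendix

\section{Derivation of the deformation inequality}
\label{app:1}

Here we prove (\ref{eq:key}). Constants depend only on $d$. We write $K^2=1+W$, $\rho_1=16^n\delta$ and $\rho_2=32^n\delta$. An overbar denotes the average over $\rho\in[\rho_1,\rho_2]$ with the probability measure $d\rho/(\rho\,n\ln2)$.

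We compare particles by a distance between their trajectories, a mean square version of Bowen's \cite{Bowen}, and we average over the balls of this distance. Averaging of this kind, with a cost given by a logarithm of volume ratios that telescopes over scales, is borrowed from the theory of Lipschitz extension and metric embedding \cite{LN}.

\subsection{A distance between trajectories}

For two particles $a,b$ let $R_{ab}(t)=X_t(b)-X_t(a)$, and define
\begin{equation}
q_{ab}(t)=|R_{ab}(t)|^2+\sum_{k\ge0}|P_kR_{ab}(t)|^2,\qquad
D_t(a,b)^2=\int_t^\infty q_{ab}(s)\,e^{-(s-t)/T}\frac{ds}T .
\end{equation}
The series converges locally uniformly, since $|P_kR_{ab}|$ is at most $\theta_k$ times a local maximum of $|\dot R_{ab}|$. Being a Hilbert norm of $R_{ab}$, the distance $D_t$ obeys the triangle inequality.

The filter $P_k$ has a Fourier multiplier of modulus $4\sin^2(\omega\theta_k/2)/|\omega\theta_k|\le\min(|\omega\theta_k|,4/|\omega\theta_k|)$. The sum of the squares over $k$ is bounded uniformly in $\omega$. Moreover the values of $P_kF$ on $[iT,(i+1)T]$ involve $F$ only on $[iT,(i+3)T]$. Applying Plancherel's theorem on each such interval and summing with weights $e^{-i}$, we get
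\begin{equation}
D_0(a,b)^2\le C\int_0^\infty|R_{ab}(t)|^2e^{-t/T}\frac{dt}T .
\end{equation}
Almost surely this is finite for all $a,b$, because $\langle\max|u|^2\rangle<\infty$. Writing $D=D_0$, we have in particular
\begin{equation}
\big\langle\min\{D(x,x+\delta e),\rho_1\}^2\big\rangle\le CK^2\delta^2,\qquad
\Prob\{D(x,x+\delta e)>\rho_1\}\le CK^2256^{-n}.
\label{eq:step}
\end{equation}

\subsection{A balance for the volume of nearby trajectories}

The volume of fluid that stays near particle $a$ is measured by
\begin{equation}
V_t(a,\rho)=\int_{\mathbb R^d}e^{-D_t(a,b)/\rho}\,db .
\end{equation}
The distance $D_t$ is at least the weighted time average of $|R_{ab}(s)|$. By convexity, $e^{-D_t/\rho}$ is at most the weighted time average of $e^{-|R_{ab}(s)|/\rho}$. Since $b\mapsto R_{ab}(s)$ preserves volume,
\begin{equation}
V_t(a,\rho)\le\int e^{-|z|/\rho}dz=C\rho^d .
\label{eq:vol}
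\end{equation}

Introduce
\[
I_t=\int\frac{q_{ab}(t)}{\rho D_t}\,e^{-D_t/\rho}db,\qquad
J_t=\int\frac{D_t}\rho\,e^{-D_t/\rho}db,\qquad
\Phi_t=\ln\Big(1+\frac{V_t}{\delta^d}\Big).
\]
Both $\Phi_t$ and $J_t\le V_t(a,2\rho)$ are bounded. From $\partial_tD_t^2=(D_t^2-q_{ab})/T$ we find
\begin{equation}
\rho\,\partial_\rho\Phi_t=\frac{J_t}{\delta^d+V_t},\qquad
\partial_t\Phi_t=\frac1{2T}\,\frac{I_t-J_t}{\delta^d+V_t}.
\label{eq:phi}
\end{equation}
The second identity holds in integrated form. To see this, integrate $\partial_te^{-D_t/\rho}$ over time and over $b\ne a$. Its negative term is integrable, so Tonelli's theorem applies and $V_t$ is absolutely continuous.

Average the first identity over $\rho$ and use (\ref{eq:vol}). For every particle,
\begin{equation}
\overline{\Big(\frac{J_0}{\delta^d+V_0}\Big)}\le\frac{\ln(1+C\,32^{nd})}{n\ln2}\le C .
\label{eq:J}
\end{equation}
The change of variable $b\mapsto R_{ab}(t)$ shows that $V_t$, $I_t$ and $J_t$ are functionals of the field seen from $X_t(a)$. For $a=x$ they are therefore stationary, and the mean of $\Phi_t$ is constant. The second identity in (\ref{eq:phi}) then yields
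\begin{equation}
\left\langle\overline{\Big(\frac{I_0}{\delta^d+V_0}\Big)}\right\rangle
=\left\langle\overline{\Big(\frac{J_0}{\delta^d+V_0}\Big)}\right\rangle\le C .
\label{eq:I}
\end{equation}
From now on $t=0$, and the time index is omitted.

We need $V$ not to be too small. If $e,e'$ are independent uniform unit vectors, $e+e'$ has an absolutely continuous law, since $d\ge2$. Hence every set to which this law gives probability at least $1/2$ has volume at least some $c_0>0$. Call $a$ {\it regular} if $V(a,\rho_1)\ge c_0\exp(-2)\,\delta^d$. If $a$ is not regular, the set $\{b:D(a,b)\le2\rho_1\}$ has volume less than $c_0\delta^d$. Then $D(a,a+\delta e+\delta e')>2\rho_1$ for more than half of the choices of $e,e'$. The triangle inequality and (\ref{eq:step}) give
\begin{equation}
\Prob\{x\text{ is not regular}\}\le CK^2256^{-n}.
\label{eq:reg}
\end{equation}
At a regular point, $1/V\le C/(\delta^d+V)$ for all $\rho\ge\rho_1$.

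\subsection{Smoothing the filtered displacements}

Let $Z_k(a)$ be the value at $t=0$ of $P_k$ applied to the path $X_t(a)$, so that $P_kR_{ab}(0)=Z_k(b)-Z_k(a)$. With the probability measures $\pi_{a,\rho}(db)=e^{-D(a,b)/\rho}db/V(a,\rho)$, define
\begin{equation}
Y_k(a)=\overline{\int Z_k(b)\,\pi_{a,\rho}(db)},\qquad
g_k(a)=\overline{\int\frac{|Z_k(b)-Z_k(a)|}\rho\,\pi_{a,\rho}(db)} .
\end{equation}
Clearly
\begin{equation}
|Y_k(a)-Z_k(a)|\le\rho_2\,g_k(a).
\label{eq:approx}
\end{equation}
Suppose that $D(a,a')\le\rho_1$, and let $h=D(a,a')/\rho\le1$. The density of $\pi_{a',\rho}$ with respect to $\pi_{a,\rho}$ lies between $e^{-2h}$ and $e^{2h}$, so it differs from $1$ by at most $7h$. Integrating $Z_k(b)-Z_k(a)$ against the difference of the two measures,
\begin{equation}
|Y_k(a')-Y_k(a)|\le7D(a,a')\,g_k(a).
\label{eq:lip}
\end{equation}

Write the integrand of $g_k$ as the product of $|P_kR_{ab}(0)|/\sqrt{\rho D}$ and $\sqrt{D/\rho}$. The Cauchy--Schwarz inequality and summation over $k$ give
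\[
\sum_kg_k(a)^2\le\overline{(I/V)}\ \ \overline{(J/V)} .
\]
Let $\tilde g_k=g_k$ at regular points and $\tilde g_k=0$ elsewhere, and let $\|\cdot\|$ be the $\ell^2$ norm in $k$. From the pointwise bound (\ref{eq:J}) and the mean bound (\ref{eq:I}),
\begin{equation}
\langle\|\tilde g(x)\|^2\rangle\le C .
\label{eq:g}
\end{equation}
This bound does not involve $K$, which is why (\ref{eq:key}) has the optimal dependence on $W$.

\subsection{Chains of particles}

Put $a_i=x+i\delta e$ and $m=64^n$. Call the chain $a_0,\dots,a_m$ {\it good} if all its points are regular and $D(a_i,a_{i+1})\le\rho_1$ for all $i<m$. By (\ref{eq:step}) and (\ref{eq:reg}), it fails to be good with probability at most $CK^264^n256^{-n}=CK^24^{-n}$. This is the second term of (\ref{eq:key}).

Define
\[
H_k(i)=\frac7\delta\min\{D(a_i,a_{i+1}),\rho_1\}\,\tilde g_k(a_i),\qquad
H_k^*(i)=\max_{1\le N\le m}\frac1N\sum_{i'=i}^{i+N-1}H_k(i').
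\]
These sequences are stationary in $i$. From (\ref{eq:step}), (\ref{eq:g}) and the Cauchy--Schwarz inequality, $\langle\|H(i)\|\rangle\le CK$. On a good chain we sum (\ref{eq:lip}) over the first $2^j$ links and use (\ref{eq:approx}) at the two ends:
\[
\frac{|P_kR_{\ell_j}(0)|}{\ell_j}\le H_k^*(0)+2^{5n-j}\big[\tilde g_k(a_0)+\tilde g_k(a_{2^j})\big].
\]
Therefore
\begin{equation}
S\le\|H^*(0)\|+\sum_{5n<j\le6n}2^{5n-j}\big[\|\tilde g(a_0)\|+\|\tilde g(a_{2^j})\|\big].
\label{eq:S}
\end{equation}
The last sum has mean at most $C$, so it is at least $s/2$ with probability at most $C/s$.

For the first term we use the vector-valued maximal inequality of Fefferman and Stein \cite{FS}. It states that for functions $h_k$ on the line, with Hardy--Littlewood maximal functions $\mathcal Mh_k$, the set where $(\sum_k(\mathcal Mh_k)^2)^{1/2}\ge s$ has length at most $(C/s)\int(\sum_kh_k^2)^{1/2}dy$. Take $h_k(y)=H_k(\lfloor y\rfloor)$ on $[0,2m)$ and zero elsewhere. For $0\le i<m$ and $y\in[i,i+1)$ we have $H_k^*(i)\le\mathcal Mh_k(y)$. Averaging and using stationarity,
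\[
m\,\Prob\{\|H^*(0)\|\ge s/2\}\le\frac Cs\,2m\,\langle\|H(0)\|\rangle\le\frac{CmK}s .
\]
Together with (\ref{eq:S}), this proves (\ref{eq:key}).

\section{Velocity estimates along trajectories}
\label{app:2}

The estimates (\ref{eq:static}) and (\ref{eq:dynamic}) are pointwise forms of familiar coarse-graining bounds \cite{CET,Isett}. Fix $(x,t)$ and let $w(z)=u(x+z,t)-u(x,t)$. By the definition of $E_\sigma$, the mean of $|w|^2$ over the ball $|z|\le2\sigma$ is at most $C\sigma E_\sigma(x)$. Over the ball $|z-\ell e|\le2\sigma$ it is at most $C(\ell/\sigma)^{d+1}\sigma E_\sigma(x)$. The quantities $u_\sigma(x)-u(x)$ and $\sigma\nabla u_\sigma$ are averages of $w$ over these balls with bounded weights. This proves (\ref{eq:static}).

Let $\Pi$ be the projection on divergence-free fields. At the point $x+z$, equation (\ref{eq:ns}) reads
\begin{equation}
\big(\partial_t+u(x,t)\cdot\nabla\big)u=-\Pi\,\nabla\cdot(w\otimes w)+\nu\nabla^2w+f .
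\label{eq:moving}
\end{equation}
After smoothing, the left side at $x+y$ is the time derivative of $u_\sigma(X_t+y,t)$ along the trajectory through $x$. The same holds for the gradients.

For $\sigma=1$, the kernel of the smoothed operator $\Pi\nabla\cdot$ consists of first derivatives of $\chi$ and third derivatives of its Newtonian potential. It is smooth, and both it and its gradient are $O(|z|^{-d-1})$. After rescaling, the kernel and $\sigma$ times its gradient are bounded by $C(\sigma+|z|)^{-d-1}$, also after a shift by $|y|\le\sigma$. The smoothed nonlinear term of (\ref{eq:moving}), and $\sigma$ times its gradient, are thus at most $CE_\sigma(x)$.

For the viscous term the corresponding bound is $C\nu\sigma^{-2}\sqrt{\sigma E_\sigma}\le C(E_\sigma+\nu^2/\sigma^3)$. For the force we have $\sigma|\nabla f_\sigma|\le C\max|f|$. Since these bounds are uniform in $|y|\le\sigma$, the maximum $G_\sigma$ is locally Lipschitz in time, and (\ref{eq:dynamic}) holds for almost every $t$.

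To prove (\ref{eq:tail}) we bound the relative velocity by one-particle quantities, as in Ref.~\cite{CDL}. Let $\Omega(x)$ be the mean of $|u(x+z)-u(x)|$ over $|z|\le2L$. By (\ref{eq:k1}), $\langle\Omega^2\rangle\le C(\epsilon L)^{2/3}$. If $|x-x'|\le L$, we compare both velocities with the mean of $u$ over the ball of radius $L$ around $x$, and find $|u(x)-u(x')|\le2^d[\Omega(x)+\Omega(x')]$. A pair which starts at $\delta\le L/2$ and reaches $L$ by the time $t$ must therefore satisfy
\[
\frac L2\le2^d\int_0^t\big[\Omega(X_s(x),s)+\Omega(X_s(x+\delta e),s)\big]\,ds .
\]
Each particle is uniformly distributed, so the right side has mean square at most $Ct^2(\epsilon L)^{2/3}=CL^2(t/t_L)^2$. Chebyshev's inequality gives (\ref{eq:tail}).

\section{Averages over doubling experiments}
\label{app:3}

The measure $\mu$ is invariant under the evolution of the pairs, by incompressibility and stationarity. The set $\{|R(0)|<r\delta\}$ has the finite measure $C(r\delta)^d$. A completed experiment corresponds to a bounded maximal time interval on which $|R|<r\delta$ and in which $|R|$ attains $\delta_{min}$. By definition, $\Gamma$ is the $\mu$-integral of the number of experiments ending in $(0,1]$, and $\Gamma\tau(\delta)$ is the $\mu$-integral of the sum of their doubling times.

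Let $F\ge0$ be an observable of the pair. For a pair in $\mathcal D$ let $t_e$ be the time at which its current experiment ends. Shifting time by $t$ under the integral, we have
\begin{equation}
\int d\mu\sum_{\substack{\text{experiments}\\ \text{ending in }(0,1]}}\ \int_{\text{doubling time}}F(t)\,dt
=\int dt\int_{\mathcal D}F(0)\,\mathbf 1_{\{-t<t_e\le1-t\}}\,d\mu=\int_{\mathcal D}F\,d\mu .
\end{equation}
This is the usual argument for Kac's formula \cite{Kac}. The choice $F=1$ gives the first relation in (\ref{eq:kac}). The choice $F=|\dot R|$ gives the second, because the separation grows by $(r-1)\delta$ in each doubling time.

Finally, for each integer $i\ge0$ consider the pairs which reach $r\delta$ in $(i,i+1]$ for the first time in their whole history. These sets are disjoint, have equal measure and lie in $\{|R(0)|<r\delta\}$. Each of them is therefore null. It follows that almost every pair counted on the right of (\ref{eq:rate}) has been at distance $r\delta$ in the past. Such a pair is in an experiment which ends in $(0,t]$, and (\ref{eq:rate}) follows.

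\end{document}
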